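\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\widehat T}
\newcommand{\SV}{SV^{\boldsymbol n}_{\boldsymbol d}}
\renewcommand{\sec}{\mathbb{S}ec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\begin{document}
\title[Contact loci in every subgeneric rank]{On the contact loci of Segre--Veronese varieties in every subgeneric rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N07; Secondary 14N05, 14M15, 14M17, 15A69}
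\keywords{Contact loci, weak defectiveness, tangential weak defectiveness, tangential projections, identifiability}

\begin{abstract}
We determine the contact locus of a general linear space of any dimension tangent at $h$ general points to a Segre--Veronese variety, for every subgeneric $h$, when the ambient dimension exceeds an explicit cubic bound in the dimension of the variety. The locus is a union of $h$ linear spaces whose dimension does not depend on $h$. This classifies the weakly defective and the tangentially weakly defective cases in that range, and gives identifiability up to the last subgeneric rank. The proof degenerates the hyperplanes tangent at $h$ general points to general members of a much larger linear system, and it applies to other homogeneous varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X\subset\p^N$ be an irreducible and non-degenerate variety of dimension $n$. Its \textit{$h$-secant variety} $\sec_h(X)$ is the closure of the set of linear combinations of $h$ points of $X$, and $X$ is \textit{$h$-identifiable} if a general such combination determines the $h$ points. For Segre--Veronese varieties this is the uniqueness problem for decompositions of partially symmetric tensors. We call $h$ \textit{subgeneric} if $h(n+1)\leq N$.

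Terracini's lemma turns identifiability into a question on tangency. Take general points $x_1,\dots,x_h\in X$ and a general linear space $\Pi$ of dimension $s$ containing the tangent spaces $T_{x_i}X$. The \textit{$(h,s)$-tangential contact locus} consists of the components through the $x_i$ of the locus where $\Pi$ is tangent to $X$. We denote its dimension by $\gamma(h,s)$. Following Barbosa Freire, Casarotti and Massarenti \cite{FCM20}, $X$ is \textit{$(h,s)$-tangentially weakly defective} if $\gamma(h,s)>0$. For $s=N-1$ this is the \textit{$h$-weak defectiveness} of \cite{CC02}. For the least possible $s$ it is the \textit{$h$-tangential weak defectiveness} of \cite{CO12}.

Weakly defective Veronese varieties are classified \cite{CC02}, \cite{Ba05}, \cite{Me06}, \cite{COV17}. Less is known for the Segre--Veronese variety $\SV$, the product $\p^{n_1}\times\dots\times\p^{n_r}$, with $n_1\leq\dots\leq n_r$, embedded by $\mathcal O(d_1,\dots,d_r)$. In \cite{FCM20} the $1$-weakly defective cases are classified, and $h$-weak defectiveness is excluded for $h$ up to about $(n_1+1)^{\lfloor\log_2\min d_i\rfloor}$. This bound is trivial when a factor is embedded linearly. Small Segre varieties were studied by computer in \cite{BCO14}, \cite{COV14}.

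The best general results concern weaker properties. By \cite{ABGO24}, $\SV$ is not secant defective if $r\geq 2$ and all $d_i\geq 3$. For arbitrary degrees it is not $h$-defective for $h\leq\frac{N+1}{n+1}-(n+1)$, by \cite{BC23}. Non defectiveness in rank $h+1$ gives identifiability in rank $h$ by \cite{MM24}, which improves \cite{CM23}. This requires $(h+1)(n+1)\leq N+1$, so it misses the last subgeneric rank unless $n+1$ divides $N+1$.

We compute $\gamma(h,s)$ for all subgeneric $h$ and all $s$, under one numerical assumption. The following statement collects Theorem \ref{thmSV} and Corollaries \ref{corwd} and \ref{corid}.

\begin{thm}\label{main1}
Let $X=\SV\subset\p^N$ and $n=n_1+\dots+n_r$. Assume that some of the degrees $d_i$ add up to an even number $2t-2\geq 4$, and that
$$N+1\geq 2t^3(n+1)^3.$$
Let $h$ be subgeneric. Then $X$ is not $h$-defective, and for $h(n+1)-1\leq s\leq N-1$ the $(h,s)$-tangential contact locus is a union of $h$ linear spaces of dimension
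$$
\gamma(h,s)=\begin{cases}\max\{0,\ n_r-(N-s)(n_1+\dots+n_{r-1})\}&\text{if }d_r=1,\\ 0&\text{if }d_r\geq 2.\end{cases}
$$
In particular:
\begin{itemize}
\item[-] $X$ is $h$-weakly defective if and only if $d_r=1$ and $n_r>\sum_{i<r}n_i$;
\item[-] $X$ is $h$-tangentially weakly defective if and only if $d_r=1$ and $n_r>(N+1-h(n+1))\sum_{i<r}n_i$;
\item[-] $X$ is $h$-identifiable in all cases.
\end{itemize}
\end{thm}

An integer $t$ as above exists for every multidegree of total degree at least four, except $(d)$ and, up to order, $(d,2)$ with $d$ odd. For Segre varieties with at least four factors the assumption reads $N+1\geq 54(n+1)^3$. Once a bound on $n_r/n_1$ is fixed, it holds for all but finitely many such formats, the number of factors being allowed to vary. In this range the last item proves the conjecture of \cite{COV14} on identifiability in subgeneric rank. With at least six factors and a larger constant, the same method proves the non-uniqueness in perfect formats conjectured in \cite{HOOS19}, see Corollary \ref{corperfect}.

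The difficulty lies in the top ranks, where there may be a single hyperplane tangent at $h$ general points. We specialize the points, $t$ at a time, to rational normal curves of degree $2t-2$. On each curve the tangent spaces satisfy exactly one linear relation, and in the limit the lost dimension comes back as a vector that we are free to choose in a large space. In Theorem \ref{thmdeg} we deduce that \textit{general} members of a linear system of dimension at least about $h/t$ are limits of $h$-tangent hyperplanes. Their Hessians can then be controlled. For Segre varieties the relation is the one that makes $(\p^1)^4$ $3$-defective \cite{CGG05}. We also use the stationarity lemma of \cite{BC23}, and theorems of Rado and Lov\'asz on subspace arrangements.

The degeneration applies to other homogeneous varieties. In Section \ref{sechom} we obtain, for instance, the following result.

\begin{thm}\label{main2}
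All but finitely many Grassmannians $\G(k,l)$ of $k$-planes in $\p^l$, with $4\leq k\leq l-5$, are not $h$-weakly defective for any subgeneric $h$.
\end{thm}

Some numerical assumption is necessary: $(\p^1)^5$ is $5$-weakly defective and not $5$-identifiable \cite{COV14}. Ours is not sharp. It leaves out tensors of order three and formats in which a few factors are very large, so we do not settle the conjectures of \cite{COV14} and \cite{HOOS19} in full.

\section{Contact loci and general translates}\label{secprel}
We work over $\C$. From now on $V$ is an irreducible representation of a connected reductive group $G$, and $X\subset\p(V)=\p^N$ is the closed orbit. We set
$$n=\dim X,\qquad m=n+1,\qquad M=N+1.$$
We write $\T_x\subset V$ for the affine tangent space at $x\in X$, which has dimension $m$, and $S^\perp\subset V^*$ for the annihilator of $S\subset V$. Subspaces are \textit{independent} if their sum is direct. By Terracini's lemma, for subgeneric $h$ the variety $X$ is not $h$-defective if and only if $h$ general spaces $\T_{x_i}$ are independent.

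A form $f\in\T_x^\perp$ has a Hessian $H_x(f)$, a symmetric bilinear form on the Zariski tangent space of $X$ at $x$, well defined up to a scalar. For $A\subset\T_x^\perp$ set
$$K(x,A)=\bigcap_{f\in A}\ker H_x(f).$$
For $1\leq c\leq M-hm$ let $\J_{h,c}\subset X^h\times\Gr(c,V^*)$ be the set of the $(x_1,\dots,x_h,A)$ such that the $\T_{x_i}$ are independent and annihilated by $A$. If it is not empty, it is a Grassmann bundle over an open subset of $X^h$, and so it is smooth and irreducible.

\begin{Lemma}\label{lemcontact}
Assume that $\J_{h,c}\neq\emptyset$. For every $(x_1,\dots,x_h,A)$ in the closure of $\J_{h,c}$ we have
$$\gamma(h,N-c)\leq\dim K(x_h,A).$$
At a general point of $\J_{h,c}$ equality holds, the contact locus is smooth at the $x_i$, and the fiber of $\J_{h,c}\to\Gr(c,V^*)$ has dimension $h\gamma(h,N-c)$.
\end{Lemma}
\begin{proof}
Let $\Gamma_A\subset X$ be the scheme defined by $f=df=0$ for $f\in A$. Its tangent space at $x$ is $K(x,A)$, and the fiber of $\J_{h,c}$ over $A$ is open in $\Gamma_A^h$. Generic smoothness and the symmetry in the $x_i$ give the claims at a general point. The inequality follows from the upper semicontinuity of $\dim K(x,A)$.
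\end{proof}

By \textit{general translates} of a subspace $U\subset V$ we mean subspaces $U_i=g_iU$, where $(g_1,g_2,\dots)$ is a general tuple of elements of $G$. The next statement is a numerical form of the stationarity lemma of \cite{BC23}, which extends arguments of \r{A}dlandsvik \cite{Ad88} and Nenashev \cite{Ne17}.

\begin{Lemma}\label{lemBC}
Let $U_1,\dots,U_k$ be general translates of a subspace of dimension $u$.
\begin{itemize}
\item[(i)] If they are not independent then $M\leq(k-1)u+\binom u2$.
\item[(ii)] If they do not span $V$ then their sum has dimension at least $ku-\binom u2$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $U_0,U_1,\dots$ be general translates and $a_l=\dim U_0\cap(U_1+\dots+U_l)$. This sequence is non-decreasing. Suppose that $a_l=a_{l+1}>0$. Then $U_0\cap(U_1+\dots+U_l)$ does not change when one of $U_1,\dots,U_l$ is replaced by another general translate. Hence the general sums of $l$ translates have a non-zero common subspace. The largest such subspace is $G$-invariant, so $U_1+\dots+U_l=V$ and $a_l=u$.

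Thus each of the values $1,\dots,u-1$ occurs at most once among the $a_l$, and $a_l=u$ only if $U_1+\dots+U_l=V$. Both claims follow, since adding $U_{l+1}$ increases the dimension by $u-a_l$.
\end{proof}

We need a variant for ranks of linear maps. It is close in spirit to the growth of contact loci used in \cite{CM23}.

\begin{Lemma}\label{lemrank}
Let $S\subset V$ be a subspace, and let $\Phi:(S^\perp)^c\to\Hom(B,B')$ be a linear map whose values have rank at most $\rho$. Let the $U_i$ be general translates of a subspace, and set $S_l=S+U_1+\dots+U_l$. Assume that $S,U_1,\dots,U_{k+\rho+1}$ are independent.
\begin{itemize}
\item[(i)] There is an $l$ with $k<l\leq k+\rho+1$ such that, for general $f\in(S_l^\perp)^c$,
$$\Phi(f')(\ker\Phi(f))\subset\im\Phi(f)\quad\text{for all }f'\in(S^\perp)^c.$$
\item[(ii)] If $\Phi$ is surjective then $\Phi(f)$ has maximal rank for general $f\in(S_k^\perp)^c$.
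\item[(iii)] If $S'\supset S$ is a fixed subspace with $\dim S'/S\leq\rho$ then $S',U_1,\dots,U_k$ are independent.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $\rho_l$ be the generic rank of $\Phi$ on $(S_l^\perp)^c$. The sequence $\rho_k,\dots,\rho_{k+\rho+1}$ is non-increasing with values in $\{0,\dots,\rho\}$, so $\rho_{l-1}=\rho_l$ for some $l$ as in the statement. For $1\leq i\leq l$ let $S_{l,i}$ be the sum defining $S_l$ with $U_i$ omitted. A general $f\in(S_l^\perp)^c$ attains the generic rank of $\Phi$ on the linear space $(S_{l,i}^\perp)^c$. Therefore the inclusion in (i) holds for all $f'\in(S_{l,i}^\perp)^c$. By independence $\bigcap_iS_{l,i}=S$, so these spaces span $(S^\perp)^c$. This proves (i).

If $\Phi$ is surjective, the inclusion forces $\Phi(f)$ to be injective or surjective. Since $S_l^\perp\subset S_k^\perp$ we get (ii). For (iii) apply (ii), with $c=\rho$, to the restriction map $(S^\perp)^\rho\to\Hom(S'/S,\C^\rho)$. It gives $S'\cap S_k=S$.
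\end{proof}

\begin{Lemma}\label{lemrado}
Let $R_1,\dots,R_p$ be subspaces of a vector space $Q$, and let $c\geq 0$. Assume that $\dim\sum_{i\in J}R_i\geq|J|+c$ for all non-empty $J\subset\{1,\dots,p\}$. If $Q'\subset Q$ is a general subspace of codimension $c$, there are linearly independent vectors $z_i\in R_i\cap Q'$, $i=1,\dots,p$.
\end{Lemma}
\begin{proof}
For $c=0$ this is Rado's theorem \cite{Ra42}. Let $c\geq 1$ and let $H\subset Q$ be a general hyperplane. Lov\'asz's theorem on the Dilworth truncation \cite{Lo77} states that, for non-zero subspaces $R_i$,
$$\dim\sum_{i\in J}(R_i\cap H)=\min\sum_{a}\Big(\dim\sum_{i\in J_a}R_i-1\Big),$$
where the minimum runs over the partitions of $J$ into non-empty sets $J_a$. The right hand side is at least $|J|+c-1$, and we conclude by induction on $c$.
\end{proof}

\section{Rational curves and limits of tangent hyperplanes}\label{secdeg}
We first describe the curves to which the points will be specialized.

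\begin{Definition}\label{defcurve}
Let $t\geq 3$. We say that $X$ has a \textit{curve of type $(t,g)$} if there is a polynomial map $\varphi:\C^n\to V\setminus\{0\}$, inducing an open embedding $\C^n\to X$, of the form
$$\varphi(\tau,y_1,\dots,y_{n-1})\equiv a(\tau)+\sum_{\alpha=1}^{n-1}y_\alpha b_\alpha(\tau)\mod (y_1,\dots,y_{n-1})^2,$$
where:
\begin{itemize}
\item[-] $a$ has degree $2t-2$, and $b_\alpha$ has degree $e_\alpha$ with $t-1\leq e_\alpha\leq 2t-2$;
\item[-] the $2t-1+\sum_\alpha(e_\alpha+1)$ coefficients of $a,b_1,\dots,b_{n-1}$ are linearly independent in $V$;
\item[-] $g=\sum_\alpha(e_\alpha-t+1)$.
\end{itemize}
\end{Definition}

Equivalently, with $e_\alpha$ and $g$ as above, the image of $V^*$ in $\C[\tau,y]/(y)^2$ is
\begin{equation}\label{eqimage}
\C[\tau]_{\leq 2t-2}\oplus\bigoplus_\alpha y_\alpha\,\C[\tau]_{\leq e_\alpha}.
\end{equation}
Fix distinct $\tau_1,\dots,\tau_t\in\C$. Let $Z\subset V$ be the sum of the affine tangent spaces at the points $\varphi(\tau_k,0)$, and let $Z^+\supset Z$ be the span of all the coefficients of $a$ and of the $b_\alpha$. The space $Z$ is spanned by the $2t-1$ coefficients of $a$ and by the $t(n-1)$ vectors $b_\alpha(\tau_k)$. These are independent because $e_\alpha\geq t-1$. Therefore
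$$\dim Z=tm-1,\qquad\dim Z^+/Z=g.$$
The missing dimension can be recovered in any direction of $Z^+$.

\begin{Lemma}\label{lemfree}
Let $z\in Z^+\setminus Z$. There are points $x_1(\varepsilon),\dots,x_t(\varepsilon)\in X$, converging as $\varepsilon\to 0$, such that $\sum_k\T_{x_k(\varepsilon)}$ has dimension $tm$ for small $\varepsilon\neq 0$ and converges to $Z+\C z$.
\end{Lemma}
\begin{proof}
For a polynomial $F(\tau)$ set
$$\Delta(F)=\sum_{k=1}^t\Res_{\tau_k}\frac{F(\tau)\,d\tau}{\prod_l(\tau-\tau_l)^2}.$$
This is a linear combination of the values $F(\tau_k)$ and $F'(\tau_k)$. It vanishes if $\deg F\leq 2t-2$, and $\Delta(\tau^{2t-1})=1$.

Take polynomials $\psi=(\psi_1,\dots,\psi_{n-1})$ in $\tau$. Set $F_\varepsilon(\tau)=\varphi(\tau,\varepsilon\psi(\tau))$ and $x_k(\varepsilon)=[F_\varepsilon(\tau_k)]$. Then $\Delta(F_\varepsilon)\in\sum_k\T_{x_k(\varepsilon)}$, and since $\Delta(a)=0$ we have
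$$\lim_{\varepsilon\to 0}\varepsilon^{-1}\Delta(F_\varepsilon)=\sum_\alpha\Delta(\psi_\alpha b_\alpha).$$
Write $b_\alpha=\sum_ib_{\alpha,i}\tau^i$. The vector $\Delta(\tau^{2t-1-i}b_\alpha)$ is $b_{\alpha,i}$ plus a combination of the $b_{\alpha,i'}$ with $i'>i$. Hence we can choose $\psi$ so that the limit is congruent to $z$ modulo $Z$. Every vector of $Z$ is also a limit of vectors of $\sum_k\T_{x_k(\varepsilon)}$. This sum has dimension at most $tm=\dim(Z+\C z)$, and the claim follows.
\end{proof}

Now we prove the main result of this section. It says that, as long as we look at fewer than $g$ hyperplanes at a time, the projection from $h$ general tangent spaces degenerates to a general projection of the image of $X$ in a larger projective space.

\begin{thm}\label{thmdeg}
Assume that $X$ has a curve of type $(t,g)$ with $g\geq 2$, and that $M\geq 2t^3m^3$. Let $h$ be subgeneric, and write $h=tp+j$ with $1\leq j\leq t$. Take general translates $Z_i$ of $Z$ and general points $x_1,\dots,x_j\in X$, and set
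$$E=Z_1+\dots+Z_p+\T_{x_1}+\dots+\T_{x_j}.$$
\begin{itemize}
\item[(i)] Any $k\leq p+\frac32tm$ general translates of $Z$ are independent, and $\dim E=hm-p$.
\item[(ii)] Let $1\leq c\leq\min\{g-1,M-hm\}$, and let $A\subset E^\perp$ be a general subspace of dimension $c$. Then the closure of $\J_{h,c}$ contains a point of the form $(x'_1,\dots,x'_{tp},x_1,\dots,x_j,A)$.
\end{itemize}
In particular $X$ is not $h$-defective.
\end{thm}
\begin{proof}
Note that $2\leq g\leq(t-1)(m-2)$. In particular $m\geq 3$ and $tm\geq 9$.

Set $u=tm-1$. If $k$ general translates of $Z$ are not independent then Lemma \ref{lemBC}(i) gives
\begin{equation}\label{eqindep}
k>\frac Mu-\frac u2=\frac M{tm}+\frac M{tmu}-\frac u2>p+\frac M{t^2m^2}-\frac{tm}2\geq p+\frac32tm.
\end{equation}
Since $X$ is homogeneous, a general translate of $Z$ contains the affine tangent space at a general point. So we may assume that $\T_{x_i}\subset Z_{p+i}$ for $i\leq j$. Then the sum defining $E$ is direct, and (i) follows.

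If $p=0$ then (ii) is clear, so let $p\geq 1$. Let $Z_i^+\supset Z_i$ be the corresponding translates of $Z^+$. For $i,k\leq p$ set
$$R_i=(Z_i^++E)/E\subset V/E,\qquad\theta(k)=\dim(R_1+\dots+R_k).$$
We verify the hypothesis of Lemma \ref{lemrado} for the $R_i$.

First, $\theta(1)=g\geq 1+c$. Indeed $j+g+1\leq tm$, so by (i) we can apply Lemma \ref{lemrank}(iii) with $S=Z_1$, $S'=Z_1^+$ and $k=p+j-1$. It shows that $Z_1^+,Z_2,\dots,Z_{p+j}$ are independent.

Next we claim that $\theta(p)\geq p+c$. If $Z_1^+,\dots,Z_{p+j}^+$ are independent then $\theta(p)=pg\geq p+g-1$. If $Z_1^++\dots+Z_p^+=V$ then $\theta(p)=M-hm+p$. In both cases the claim holds. In the remaining case set
$$\xi=tm,\qquad\eta=g-1,\qquad v=\dim Z^+=\xi+\eta,$$
so that $1\leq\eta\leq\xi$ and $\xi\geq 9$. The two parts of Lemma \ref{lemBC} give
$$p\geq\frac{2\xi^3}v-\frac v2-t,\qquad\theta(p)\geq pv-\frac{v^2}2-\dim E\geq pg-\frac{v^2}2-\xi.$$
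Since $c\leq\eta$ we obtain
$$\theta(p)-p-c\geq\frac{2\xi^3\eta}v-\Big(\frac{v(v+\eta)}2+t\eta+\xi+\eta\Big).$$
The term in parentheses is at most $\frac12(\xi^2+5\xi\eta)+\frac13\xi\eta+2\xi\leq\xi(\xi+3\eta)$. Moreover $v(\xi+3\eta)\leq\xi^2+7\xi\eta\leq 2\xi^2\eta$. So the right hand side is non-negative, and the claim is proved.

By symmetry any $k$ of the $R_i$ span a space of dimension $\theta(k)$. The dimension of a sum of subspaces is submodular, so $\theta$ is concave. Hence $\theta(k)\geq k+c$ for all $1\leq k\leq p$. Lemma \ref{lemrado} now gives vectors $z_i\in Z_i^+$ that are annihilated by $A$ and linearly independent modulo $E$.

The space $E'=E+\langle z_1,\dots,z_p\rangle$ has dimension $hm$. Apply Lemma \ref{lemfree} to each pair $(Z_i,z_i)$, and keep $x_1,\dots,x_j$ fixed. We get $h$ points depending on $\varepsilon$ whose tangent spaces are independent for small $\varepsilon\neq 0$, and whose sum converges to $E'$. The annihilators converge to $E'^\perp$, which contains $A$. So $A$ is a limit of $c$-dimensional subspaces of these annihilators. This proves (ii), and the case $c=1$ gives the last statement.
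\end{proof}

\section{On the contact loci of Segre--Veronese varieties}\label{secSV}
In this section $X=\SV$. We fix a subset $I\subset\{1,\dots,r\}$ such that
$$\delta:=\sum_{i\in I}d_i=2t-2\geq 4.$$
Let $z_{i,1},\dots,z_{i,n_i}$ be affine coordinates on $\p^{n_i}$. We identify $V^*$ with the space of polynomials of degree at most $d_i$ in the $i$-th group of variables, for every $i$.

\begin{Proposition}\label{propcurve}
The variety $X$ has a curve of type $(t,g)$, where
$$g=(t-3)(|I|-1)+(t-2)\sum_{i\in I}(n_i-1)+(t-1)\sum_{i\notin I}n_i.$$
If $M\geq 2t^3m^3$ then $g\geq 2$, and $n_i\leq(g-1)(n-n_i)$ for every $i$ with $d_i=1$.
\end{Proposition}
\begin{proof}
For $i\in I$ write $z_{i,1}=\tau+w_i$ with $\sum_{i\in I}d_iw_i=0$. As the $y_\alpha$ take $|I|-1$ linear coordinates on the space of the $w_i$, together with all the remaining $z_{i,l}$. If $0\leq k_i\leq d_i$ and $k=\sum_{i\in I} k_i$ then
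$$\prod_{i\in I}z_{i,1}^{k_i}\equiv\tau^k+\tau^{k-1}\sum_{i\in I}k_iw_i\mod(y)^2.$$
For $k=0$ and $k=\delta$ this is just $\tau^k$. For $0<k<\delta$, differences of such monomials give all the $\tau^{k-1}(w_i-w_{i'})$, and the $w_i-w_{i'}$ span the linear forms in the $w_i$. The other monomials that survive modulo $(y)^2$ contain exactly one of the remaining variables $z_{i,l}$. So the image of $V^*$ has the form \eqref{eqimage}. The exponent $e_\alpha$ is $\delta-2$ for the coordinates $w$, it is $\delta-1$ for the remaining $z_{i,l}$ with $i\in I$, and it is $\delta$ for the $z_{i,l}$ with $i\notin I$. Since $\delta-2\geq t-1$ the first claim follows.

Assume that $I\neq\{1,\dots,r\}$. Then $g\geq 2n_i$ for $i\notin I$, and $g\geq n_i+1$ for $i\in I$. This gives the second claim in this case.

Now let $I=\{1,\dots,r\}$. If $n\leq 2$ then $M\leq(\delta+1)^2$. If $d_i=1$ and $n-n_i=1$ then $M=\delta n$. Both contradict $M\geq 2t^3m^3$. So $n\geq 3$, and $n-n_i\geq 2$ whenever $d_i=1$. If $t\geq 4$ then $g\geq n-1$, which is enough. If $t=3$ then $M\leq m^4$, so $m\geq 54$. In this case $g=n-r\geq n-4$, and $2(g-1)\geq n$.
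\end{proof}

\begin{thm}\label{thmSV}
Assume that $M\geq 2t^3m^3$. Let $h$ be subgeneric and $1\leq c\leq M-hm$. Then $X$ is not $h$-defective, and its $(h,N-c)$-tangential contact locus is a union of $h$ linear spaces of dimension
$$\gamma_c=\begin{cases}\max\{0,n_r-c(n-n_r)\}&\text{if }d_r=1,\\0&\text{if }d_r\geq 2.\end{cases}$$
\end{thm}
\begin{proof}
By Proposition \ref{propcurve} we may apply Theorem \ref{thmdeg}, whose notation we keep. In particular $X$ is not $h$-defective.

Suppose that $d_r=1$, and write $X=Y\times\p(C)$ with $\dim Y=n-n_r$. Let $A$ be a $c$-dimensional space of forms annihilating $\T_x$, where $x=[y\otimes w]$. Then $A$ annihilates $y\otimes C$. So it annihilates $\T_{[y\otimes w']}$ if and only if $w'$ satisfies a system of $c(n-n_r)$ linear equations. Thus the contact locus contains a linear space of dimension at least $\gamma_c$ through each of the $h$ points, lying in a fiber of $X\to Y$. By the smoothness statement in Lemma \ref{lemcontact}, it remains to prove that $\gamma(h,N-c)\leq\gamma_c$, for any value of $d_r$.

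The number $\gamma(h,N-c)$ does not increase with $c$, and $\gamma_{g-1}=0$ by Proposition \ref{propcurve}. So we may assume that $c\leq g-1$. Set $x=x_j$. By Lemma \ref{lemcontact}, Theorem \ref{thmdeg}(ii) and semicontinuity, it is enough to find $f_1,\dots,f_c\in E^\perp$ whose Hessians at $x$ have a common kernel of dimension at most $\gamma_c$.

Set $S=\T_x$, $S_l=S+Z_1+\dots+Z_l$ and $k_0=p+j-1$. We may assume that $E\subset S_{k_0}$. Since
$$1+(k_0+2n+2)\leq p+t+2m\leq p+\tfrac32tm,$$
the spaces $S,Z_1,\dots,Z_{k_0+2n+2}$ are independent by Theorem \ref{thmdeg}(i).

Write the Zariski tangent space at $x$ as $T=T_1\oplus\dots\oplus T_r$, according to the factors, and set $T_i'=\bigoplus_{l\neq i}T_l$. Centering the affine coordinates at $x$, we see that the Hessians of the elements of $S^\perp$ are exactly the symmetric forms on $T$ that vanish on $T_i\times T_i$ for all $i$ with $d_i=1$.

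For each $i$ with $d_i=1$, the blocks $T_i\times T_i'$ of the Hessians define a surjective linear map
$$\Phi_i:(S^\perp)^c\longrightarrow\Hom\big(T_i,(T_i'^*)^c\big).$$
Apply Lemma \ref{lemrank}(ii) with $k=k_0+n+1$ and $\rho=n$. For every $l\leq k_0+n+1$ and general $f\in(S_l^\perp)^c$ we get
\begin{equation}\label{eqblock}
\dim\ker\Phi_i(f)=\max\{0,n_i-c(n-n_i)\}\leq\gamma_c.
\end{equation}
The last inequality holds because $n_i>n-n_i$ is possible only for $i=r$.

Now apply Lemma \ref{lemrank}(i) to $H_x:S^\perp\to\Hom(T,T^*)$, with $k=k_0$ and $\rho=n$. Let $l$, with $k_0<l\leq k_0+n+1$, be the index it provides. Take a general $f=(f_1,\dots,f_c)\in(S_l^\perp)^c\subset(E^\perp)^c$, and set $K=\ker H_x(f_1)$. The image of $H_x(f_1)$ is the annihilator of $K$. So the Hessian of \textit{every} element of $S^\perp$ vanishes on $K\times K$. A non-zero vector that is isotropic for all these forms lies in some $T_i$ with $d_i=1$. As $K$ is a linear space, either $K=0$ or $K\subset T_i$ for one such $i$. In the second case the common kernel of the $H_x(f_1),\dots,H_x(f_c)$ is contained in $\ker\Phi_i(f)$, and we conclude by \eqref{eqblock}.
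\end{proof}

\begin{Corollary}\label{corwd}
Assume that $M\geq 2t^3m^3$, and let $h$ be subgeneric. Then $X$ is $h$-weakly defective if and only if $\gamma_1>0$, and $h$-tangentially weakly defective if and only if $\gamma_{M-hm}>0$. The dual variety of $\sec_h(X)$ has codimension $h(\gamma_1+1)$. If $\gamma_1=0$, a general hyperplane section singular at $h$ general points has exactly $h$ singular points, and they are ordinary nodes.
\end{Corollary}
\begin{proof}
The first two claims are the cases $c=1$ and $c=M-hm$ of Theorem \ref{thmSV}. By Terracini's lemma the dual variety is the closure of the image of $\J_{h,1}$. Now $\J_{h,1}$ has dimension $N-h$, and its general fiber has dimension $h\gamma_1$ by Lemma \ref{lemcontact}. The last claim holds for every variety that is not $h$-weakly defective \cite[Theorem 1.4]{CC02}.
\end{proof}

\subsection{On identifiability of Segre--Veronese varieties}
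The positive dimensional contact loci in Theorem \ref{thmSV} do not affect uniqueness.

\begin{Corollary}\label{corid}
If $M\geq 2t^3m^3$ then $X$ is $h$-identifiable for every subgeneric $h$.
\end{Corollary}
\begin{proof}
Set $\gamma=\gamma_{M-hm}$. If $\gamma=0$ then $X$ is not $h$-tangentially weakly defective, and so it is $h$-identifiable by \cite[Proposition 2.4]{CO12}.

Let $\gamma>0$. Then $X=Y\times\p(C)$ with $Y\subset\p(W)$. Take a general point $q=[\sum_iy_i\otimes w_i]$ of $\sec_h(X)$. The contact locus consists of $\gamma$-dimensional linear spaces $P_i\subset\p(y_i\otimes C)$, which are independent because the tangent spaces are. By Lemma \ref{lemcontact} the image of the Gauss map of $\sec_h(X)$ has dimension $h(n-\gamma)$. The closure of its fiber through $q$ is a linear space \cite[Chapter I]{Za93}, of dimension $h(\gamma+1)-1$. By Terracini's lemma it contains $\langle P_1,\dots,P_h\rangle$, so the two spaces coincide.

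Let $q=[\sum_ky_k'\otimes w_k']$ be another decomposition. Since $q$ is general, this decomposition is general too, and so its terms lie in the same fiber of the Gauss map. Hence $y'_k\in\langle y_1,\dots,y_h\rangle$. From $hm<M=\dim W\cdot\dim C$ we get
$$\dim W-h>\frac{\dim W\cdot\dim Y}{m}\geq\frac M{m^2}\dim Y>\dim Y+1.$$
So $h$ is smaller than the codimension of $Y$, and by the trisecant lemma the span of the $[y_i]$ meets $Y$ only at these points. The $[y'_k]$ are distinct, so after reordering and rescaling $y_i'=y_i$. As the $y_i$ are linearly independent, $q$ determines the $[w_i]$.
\end{proof}

Theorem \ref{main1} follows from Theorem \ref{thmSV} and Corollaries \ref{corwd} and \ref{corid}.

\begin{Remark}
Take the Segre variety $X=(\p^1)^{20}\times\p^{82}$. Here $m=103$ and $M=83\cdot 2^{20}\geq 54m^3$. For $h=844969$ we have $M=hm+1$. So $\sec_h(X)$ is a hypersurface whose general tangent hyperplane touches $X$ along $h$ linear spaces of dimension $62$. Thus $X$ is $h$-tangentially weakly defective and $h$-identifiable. It is not tangentially weakly defective in any smaller rank.
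\end{Remark}

When $g\geq n+2$, Theorem \ref{thmdeg} also controls the tangential projection in the perfect case $hm=M$.

\begin{Corollary}\label{corperfect}
Assume that $M\geq 2t^3m^3$, $g\geq n+2$ and $hm=M$. Then the projection $X\dashrightarrow\p^n$ from $h-1$ general tangent spaces has degree at least $(h-1)/t$, and $X$ is not $h$-identifiable.

In particular, a Segre variety with at least six factors and $N+1\geq 128(n+1)^3$ is $h$-identifiable if and only if $h$ is subgeneric.
\end{Corollary}
\begin{proof}
Apply Theorem \ref{thmdeg} to $h-1=tp+j$ with $c=m$. By part (i) a general $\T_x$ meets $E$ trivially. So the projection $X\dashrightarrow\p(V/E)=\p^{n+p}$ is generically finite. Its image is non-degenerate of codimension $p$, and has degree at least $p+1$. Hence a general $m$-dimensional $A\subset E^\perp$ defines a map $X\dashrightarrow\p^n$ of degree at least $p+1\geq(h-1)/t$. The unramified preimages of a point that lie outside the base locus persist when $A$ is perturbed. So by part (ii) the general tangential projection also has degree at least $(h-1)/t>1$. By \cite[Corollary 4.5]{CR06} it would be birational if $X$ were $h$-identifiable.

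For a Segre variety as in the statement take $|I|=6$, so that $t=4$ and $g\geq 2n-7$. From $2^n\geq M\geq 128m^3$ we get $n\geq 9$, and hence $g\geq n+2$. We conclude by Corollary \ref{corid}, since for $hm>M$ identifiability fails for dimension reasons.
\end{proof}

\section{On the contact loci of homogeneous varieties}\label{sechom}
The proof of Theorem \ref{thmSV} uses the explicit shape of the Hessians. With a quartic bound in place of the cubic one this is not needed. Let $X$ be again any variety as in Section \ref{secprel}.

\begin{thm}\label{thmhom}
Assume that $X$ has a curve of type $(t,g)$ with $g\geq 2$, and that $M\geq\max\{2t^3m^3,t^2m^4\}$. Then
$$\gamma(h,N-c)=\gamma(1,N-c)$$
for every subgeneric $h$ and every $1\leq c\leq\min\{g-1,M-hm\}$. In particular $X$ is $h$-weakly defective if and only if its dual variety is not a hypersurface.
\end{thm}
\begin{proof}
Keep the notation of Theorem \ref{thmdeg}, and set $x=x_j$. Let $S'\supset\T_x$ be the second affine osculating space at $x$, so that $\dim S'/\T_x\leq\binom m2$. We have
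$$\frac{M}{t^2m^2}\geq\max\{2tm,m^2\}\geq tm+\frac{m^2}2.$$
By \eqref{eqindep}, any $k\leq p+\frac12(tm+m^2)$ general translates of $Z$ are independent. This applies to $k=p+j+\binom m2+1$, and Lemma \ref{lemrank}(iii) gives $S'\cap E=\T_x$.

Therefore $E^\perp\to(S'/\T_x)^*$ is surjective, and the elements of $E^\perp$ have the same Hessians at $x$ as those of $\T_x^\perp$. So $\dim K(x,A)=\gamma(1,N-c)$ for a general $c$-dimensional $A\subset E^\perp$. Theorem \ref{thmdeg} and Lemma \ref{lemcontact} give $\gamma(h,N-c)\leq\gamma(1,N-c)$. The opposite inequality follows from Lemma \ref{lemcontact} with $h=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By duality we may assume that $a=k+1$ and $b=l-k$ satisfy $5\leq a\leq b$. Then $n=ab$ and $M=\binom{a+b}a$. On the standard chart $V^*$ is spanned by the minors of all sizes of an $a\times b$ matrix $(z_{ij})$.

For $i\leq 4$ write $z_{ii}=\tau+w_i$ with $w_1+\dots+w_4=0$. As the $y_\alpha$ take $w_1,w_2,w_3$ and all the other entries. Modulo $(y)^2$ the non-zero minors are, up to sign, of two kinds:
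\begin{itemize}
\item[-] the products $\prod_{\nu\in J}z_{\nu\nu}$ with $J\subset\{1,\dots,4\}$;
\item[-] the products $z_{ij}\prod_{\nu\in J}z_{\nu\nu}$, where $z_{ij}$ is one of the other entries and $J\subset\{1,\dots,4\}\setminus\{i,j\}$.
\end{itemize}
As in Proposition \ref{propcurve}, the image of $V^*$ has the form \eqref{eqimage} with $t=3$ and $2\leq e_\alpha\leq 4$. The entries outside the upper left $4\times 4$ block have $e_\alpha\geq 3$. So $g\geq ab-16\geq 2$.

The dual variety of $\G(k,l)$ is a hypersurface when $a\geq 3$ \cite{KM87}. By Theorem \ref{thmhom} the statement holds whenever
$$\binom{a+b}a\geq 9(ab+1)^4.$$
For $5\leq a\leq 8$ the left hand side has degree at least five in $b$. For $a\geq 9$ it is at least $\binom{b+9}9$, while the right hand side is at most $9(b^2+1)^4$. So the inequality fails for only finitely many pairs $(a,b)$.
\end{proof}

\end{document}
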